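\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{conjKO}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\newtheorem*{quesF}{Question F}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ex}[thm]{Example}
\newtheorem*{settS}{Setting [S]}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caZ}{\mathcal{Z}}
\newcommand{\frp}{\mathfrak{p}}
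\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Real}{\mathrm{Re}}

\begin{document}

\title[Weighted paths and the Kurokawa--Ochiai conjecture]{Weighted paths and the Kurokawa--Ochiai conjecture\\ for compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kurokawa and Ochiai conjectured that the representation zeta function of an infinite compact group vanishes at $s=-2$. We disprove this conjecture. To do so, we realise Dirichlet series that count weighted closed paths in a graph, and hence satisfy a determinant formula, as representation zeta functions. This yields finitely generated profinite groups, as well as connected compact groups, whose zeta functions are meromorphic on~$\C$ and take any prescribed non-zero rational value at~$-2$.
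In the opposite direction, we prove the conjecture for all compact Lie groups, connected or not, and for all virtually pro-$p$ groups whose zeta function continues meromorphically past the imaginary axis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background and motivation}
The degrees of the irreducible representations are among the most basic invariants of a compact group~$G$. Let $r_n(G)$ be the number of equivalence classes of irreducible representations of~$G$ of degree~$n$. One says that $G$ has \emph{polynomial representation growth} if these numbers are finite and bounded by a polynomial in~$n$. In that case the Dirichlet series
\begin{equation}\label{eq:zeta}
\zeta_G(s):=\sum_{n=1}^\infty r_n(G)\,n^{-s}=\sum_{\chi\in\Irr(G)}\chi(1)^{-s}
\end{equation}
converges in a half-plane and defines the \emph{representation zeta function} of~$G$. For compact Lie groups, its special values occur in E.~Witten's volume formulae for moduli spaces of flat connections~\cite{wit}. For $p$-adic and arithmetic groups, it is the main tool in the study of representation growth~\cite{jai,ll}.

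This paper is about the point $s=-2$. If $G$ is finite, then $\zeta_G(-2)=|G|$. If $G=\SU(2)$, then $\zeta_G(s)$ is the Riemann zeta function $\zeta(s)$, which vanishes at~$-2$. N.~Kurokawa and H.~Ochiai~\cite{ko} found the same zero for $\SU(3)$ and for several compact $p$-adic groups, and proposed that it is universal.

\begin{conjKO}[Kurokawa--Ochiai~\cite{ko}]
If $G$ is an infinite compact group, then $\zeta_G(-2)=0$.
\end{conjKO}

The series~\eqref{eq:zeta} diverges at~$-2$, so the conjecture refers to its analytic continuation and concerns the groups for which there is one.

Two general results support it. J.~Gonz\'alez-S\'anchez, A.~Jaikin-Zapirain and B.~Klopsch~\cite{gjk} proved it for compact $p$-adic Lie groups with $p\geq 3$. Their argument rests on a rationality theorem from~\cite{jai}, which A.~Stasinski and M.~Zordan~\cite{sz} extended to $p=2$. More recently, K.~C.~Au~\cite{au} proved it for the zeta functions of root systems, that is, for simply connected compact Lie groups. To our knowledge, no counterexample was known, and the conjecture had not been established for arbitrary compact Lie groups. We show that it is false in general and true for Lie groups.

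There is a parallel problem for double cosets. Let $K$ be a compact open subgroup of a locally compact group. The series $\sum_{KgK}|KgK/K|^{-s}$ formally counts the cosets of~$K$ at $s=-1$. I.~Castellano, G.~Chinello and T.~Weigel~\cite{ccw} observed that its continuation at this point is often the reciprocal of an Euler characteristic. B.~Marchionna~\cite{mar} treated groups acting on trees in three steps. Double cosets are matched with weighted paths in a graph, the path series is written as a quotient of two determinants, and its reciprocal is evaluated by splitting the graph at a vertex. We use analogous path series and formulae. We first design a graph whose path series has the value we want at~$-2$, and then find a group whose irreducible representations are counted by the paths.

\begin{conv}\label{conv:intro}
Compact groups are Hausdorff, and their representations are complex, continuous and finite-dimensional. A profinite group is called finitely generated if it is so topologically.

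A \emph{weighted graph} is a directed graph~$\Gamma$ with finitely many vertices in which every arc~$a$ has a weight $\omega(a)\in\Z_{\geq 2}$. Loops and multiple arcs are allowed. There may be infinitely many arcs, but the number of arcs of weight~$n$ must be finite and polynomially bounded in~$n$.
\end{conv}

\subsection*{Path series as representation zeta functions}
Let $c$ be a vertex of a weighted graph~$\Gamma$. The weight $\omega(\frp)$ of a path~$\frp$ is the product of the weights of its arcs. Put
\[
\caZ_{\Gamma,c}(s):=\sum_{\frp}\omega(\frp)^{-s},
\]
where $\frp$ runs over all paths from~$c$ to~$c$, including the trivial one. Such a path is a \emph{first-return path} if it is non-trivial and visits~$c$ only at its two ends. Let $d_n(\Gamma,c)$ be the number of first-return paths of weight~$n$. We call $(\Gamma,c)$ \emph{ample} if
\begin{equation}\label{eq:ample}
d_n(\Gamma,c)=0\ \text{ for }n<100,\qquad n^{10}\leq d_n(\Gamma,c)\leq 2n^{10}\ \text{ for }n\geq 100.
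\end{equation}
The constants in~\eqref{eq:ample} have not been optimised.

\begin{thmA}[cf.~Section~\ref{sus:proofA}]
Let $(\Gamma,c)$ be ample. Then there are integers $0\leq m_n,m'_n\leq n^{12}$, for $n\geq 100$, such that the groups
\[
G=\prod_{n\geq 100}\Alt(n+1)^{m_n}\quad\text{and}\quad G'=\prod_{n\geq 100}\SO(n)^{m'_n}
\]
are infinite, have polynomial representation growth, and satisfy
\[
\zeta_G(s)=\zeta_{G'}(s)=\caZ_{\Gamma,c}(s)=\frac{\det(I-\caE_c(s))}{\det(I-\caE(s))}.
\]
Moreover, the profinite group~$G$ is finitely generated.
\end{thmA}

Here $\caE(s)$ is the weighted adjacency matrix of~$\Gamma$, and $\caE_c(s)$ is obtained from it by deleting the row and the column of~$c$ (cf.~Definition~\ref{defn:bass}).

Products of alternating groups with tuned multiplicities were used by M.~Kassabov and N.~Nikolov~\cite{kn} to prescribe the abscissa of convergence of~\eqref{eq:zeta}. Theorem~A prescribes every coefficient, and this is what gives control to the left of the abscissa.

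\subsection*{The behaviour at $s=-2$: counterexamples}
The simplest ample graph has a single vertex. It already refutes the conjecture.

\begin{thmB}[cf.~Section~\ref{sus:bouquet}]
There are an infinite finitely generated profinite group~$G$ and an infinite connected compact group~$G'$ such that
\[
\zeta_G(s)=\zeta_{G'}(s)=\Big(1-\zeta(s-10)+\sum_{n=1}^{99}n^{10-s}\Big)^{-1}.
\]
This function is meromorphic on~$\C$, and its only zero is at $s=11$. Its value at $s=-2$ is $\big(1+\sum_{n=1}^{99}n^{12}\big)^{-1}$. In particular, the Kurokawa--Ochiai conjecture is false.
\end{thmB}

Gluing a finite graph to this example shows that no other universal value can replace~$0$. For a discrete group, we define the zeta function by counting all finite-dimensional irreducible complex representations.

\begin{corC}[cf.~Section~\ref{sus:values}]
Let $\xi$ be a non-zero rational number or~$\infty$. Each of the following classes contains an infinite group whose representation zeta function is meromorphic on~$\C$ and takes the value~$\xi$ at $s=-2$:
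\begin{itemize}
\item[(i)] finitely generated profinite groups;
\item[(ii)] connected compact groups;
\item[(iii)] finitely generated residually finite discrete groups.
\end{itemize}
\end{corC}

\subsection*{The behaviour at $s=-2$: Lie groups and virtually pro-$p$ groups}
The groups in Theorem~A are infinite-dimensional or involve infinitely many primes. The next two results show that the conjecture does hold for Lie groups, and for profinite groups governed by a single prime.

\begin{thmD}[cf.~Section~\ref{sus:lie}]
Let $G$ be an infinite compact Lie group, not necessarily connected, with $r_n(G)<\infty$ for every~$n$. Then $\zeta_G(s)$ extends meromorphically to~$\C$ and vanishes at every negative even integer. The order of vanishing is at least the number of orbits of $G/G^0$ on the vertices of the Dynkin diagram of the identity component~$G^0$.
\end{thmD}

The simply connected case is Au's theorem. The analytic part of our proof adapts his idea of an integral representation by Hurwitz zeta functions. We extend it to cosets of arbitrary lattices, and reduce the general case to these by Clifford theory and by folding the root system.

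\begin{thmE}[cf.~Section~\ref{sus:prop}]
Let $G$ be an infinite virtually pro-$p$ group with polynomial representation growth. Suppose that $\zeta_G(s)$ extends meromorphically to the half-plane $\Real(s)>-\varepsilon$ for some $\varepsilon>0$. Then it extends meromorphically to~$\C$, and $\zeta_G(-2)=0$.
\end{thmE}

The evaluation in Theorem~E is the $p$-adic argument of~\cite{gjk}. What we add is that the rationality needed there follows from the continuation alone, so that $G$ need not be $p$-adic analytic. We do not prove that the continuation exists, for instance for $\SL_n(\mathbb{F}_q[[t]])$. A related $p$-adic method has recently been applied to subalgebra zeta functions at $s=0$ in~\cite{reu,pr}.

The gap between Theorems~B and~E suggests the following.

\begin{quesF}
Let $G$ be an infinite profinite group such that $\zeta_G(s)$ is meromorphic on~$\C$. Does $\zeta_G(-2)=0$ hold if $G$ is prosoluble? Does it hold if only finitely many primes divide the order of~$G$?
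\end{quesF}

\subsection*{Structure of the paper}
Section~\ref{s:prel} fixes the notation and lists the results we quote. In Section~\ref{s:fam} we estimate the degrees of the representations of alternating and orthogonal groups. Section~\ref{s:paths} contains the determinant and splitting formulae for path series, and the proof of Theorem~A. The counterexamples are given in Section~\ref{s:minus2}. Section~\ref{s:pos}, which is independent of Sections~\ref{s:fam}--\ref{s:minus2}, proves Theorems~D and~E.

\section{Notation and preliminaries}\label{s:prel}

\subsection{Dirichlet series}
Given a formal Dirichlet series~$F$ with integer coefficients, we write $F[k]$ for the coefficient of~$k^{-s}$. The notation $F\geq F'$ means that $F[k]\geq F'[k]$ for every~$k$. If $D[1]=0$, then $1-D$ has the formal inverse $\sum_{j\geq 0}D^j$. If moreover $D\geq 0$ and $D(\sigma)<1$ for some real~$\sigma$, this inverse converges absolutely to $1/(1-D(s))$ for $\Real(s)\geq\sigma$.

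\subsection{Cartesian products}
A representation of a Cartesian product of compact groups factors through a finite subproduct. Hence the irreducible ones are the tensor products of irreducible representations of the factors, almost all of which are trivial. This gives the following.

\begin{fact}\label{fact:prod}
Let $G_1,G_2,\ldots$ be compact groups with finitely many irreducible representations of each degree. Assume that the least degree of a non-trivial irreducible representation of~$G_j$ tends to infinity with~$j$. Then $G=\prod_jG_j$ satisfies $\zeta_G=\prod_j\zeta_{G_j}$ as formal Dirichlet series.
\end{fact}

We also need three results on generation and completions.

\begin{fact}\label{fact:gen}
\begin{itemize}
\item[(i)] \emph{(\cite{hall,dix})} Let $S$ be a non-abelian finite simple group with exactly $\varphi$ generating pairs. Then $S^m$ is generated by two elements whenever $m\leq\varphi/|\mathrm{Aut}(S)|$. For $S=\Alt(k)$, the ratio $\varphi/|S|^2$ tends to~$1$ as $k\to\infty$.
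\item[(ii)] \emph{(\cite{kn})} If a Cartesian product of simple alternating groups is finitely generated as a profinite group, then it is the profinite completion of a finitely generated residually finite group.
\item[(iii)] \emph{(\cite[Chapter~4]{weh})} Every finitely generated subgroup of $\mathrm{GL}_k(\C)$ has a subgroup of finite index that is residually a finite $p$-group, for some prime~$p$.
\end{itemize}
\end{fact}

\subsection{Analytic continuation}
The last two facts are used only in Section~\ref{s:pos}.

\begin{fact}[\cite{ati}]\label{fact:atiyah}
Let $P$ be a non-zero real polynomial on~$\R^d$. The distribution $|P|^w$, defined for $\Real(w)>0$, extends meromorphically to all $w\in\C$, and its poles have order at most~$d$.
\end{fact}

\begin{fact}[\cite{bor,fat}]\label{fact:borel}
Let $f\in\Z[[t]]$ converge near~$0$ and extend meromorphically to a disc $|t|<R$ with $R>1$. Then $f$ is rational. Moreover, $f=A/B$ for some $A,B\in\Z[t]$ with $B(0)=1$.
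\end{fact}

\section{Two families of compact groups}\label{s:fam}
The proof of Theorem~A needs, for every large~$n$, a group with exactly one irreducible representation of degree~$n$ and with all other non-trivial ones of much larger degree. In this section we check that alternating and orthogonal groups have this property. Much sharper estimates are known~\cite{ras,ls,glt}, but crude ones suffice and have short proofs.

\begin{settS}
For every $n\geq 100$, let $S_n$ be a compact group such that
\[
\zeta_{S_n}(s)=1+n^{-s}+R_n(s),
\]
where $R_n[k]=0$ for $k<n^2/5$, and $0\leq R_n[k]\leq 25k^2$ for every~$k$.
\end{settS}

\subsection{Alternating groups}
Let $\lambda$ be a partition of~$m$ with conjugate~$\lambda'$. Denote by $\chi^\lambda$ the corresponding irreducible character of $\Sym(m)$. Its degree~$f^\lambda$ is the number of standard tableaux of shape~$\lambda$. Put $j(\lambda):=m-\max\{\lambda_1,\lambda'_1\}$.

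\begin{lem}\label{lem:tab}
Let $\lambda$ be a partition of~$m$ and $j=j(\lambda)$. Then $f^\lambda\geq 2^{j/2}$. If $j\leq m/3$, then also $f^\lambda\geq\binom{m-j}{j}$.
\end{lem}

\begin{proof}
We prove the first bound by induction on~$m$. It is trivial if $j=0$, so assume that $\lambda$ is neither a row nor a column. Recall that $f^\lambda=\sum_\mu f^\mu$, where $\mu$ arises from~$\lambda$ by removing one cell. Each removal lowers~$j$ by at most~$1$. If $\lambda$ is not a rectangle, it has at least two removable cells, so $f^\lambda\geq 2\cdot 2^{(j-1)/2}$. If $\lambda$ is a rectangle, removing its corner leaves a shape with two removable cells, so $f^\lambda\geq 2\cdot 2^{(j-2)/2}$.

For the second bound we may assume that $\lambda_1=m-j$. The $j$ cells below the first row lie in the first $j$ columns. Write $1,\ldots,j$ in the first $j$ cells of the first row. Choose any $j$ of the other $m-j$ numbers, and place them below the first row in the relative order given by a fixed standard tableau. Fill the rest of the first row increasingly. Different choices give different standard tableaux.
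\end{proof}

\begin{prop}\label{prop:alt}
The groups $S_n=\Alt(n+1)$ satisfy Setting~\emph{[S]}.
\end{prop}

\begin{proof}
Put $m=n+1\geq 101$. Every irreducible character of $\Alt(m)$ is a constituent of the restriction of some $\chi^\lambda$ with $\lambda_1\geq\lambda'_1$. This restriction is irreducible if $\lambda\neq\lambda'$. Otherwise it is the sum of two irreducible characters of equal degree. Write $j=j(\lambda)$.

The cases $j=0$ and $j=1$ give the trivial character and one character of degree~$n$. If $2\leq j\leq m/3$, then $\lambda'_1\leq j+1<\lambda_1$, so the restriction is irreducible. By Lemma~\ref{lem:tab}, its degree is at least
\[
\binom{m-j}{j}\geq\binom{m-j}{2}\geq\frac{m(2m-3)}{9}\geq\frac{n^2}{5}.
\]
If $j>m/3$, every constituent has degree at least $2^{m/6-1}\geq n^2/5$.

Finally, a character of degree~$k$ comes from some $\lambda$ with $f^\lambda\leq 2k$. By Lemma~\ref{lem:tab}, this forces $j\leq J:=\lfloor 2\log_2(2k)\rfloor$. Such a~$\lambda$ is determined by the partition of~$j$ that lies below its first row. There are at most $2^J\leq 4k^2$ partitions of the integers $0,\ldots,J$. Hence $r_k(\Alt(m))\leq 8k^2$.
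\end{proof}

\subsection{Orthogonal groups}

\begin{prop}\label{prop:so}
The groups $S_n=\SO(n)$ satisfy Setting~\emph{[S]}.
\end{prop}

\begin{proof}
Put $r=\lfloor n/2\rfloor\geq 50$. We use the standard coordinates, in which the weights of $\SO(n)$ form the lattice~$\Z^r$ and the first $r-1$ simple roots are $\alpha_i=e_i-e_{i+1}$. Let $\alpha_r$ be the last simple root, and let $V_\lambda$ be the irreducible representation with highest weight~$\lambda$. The weights $\lambda=0$ and $\lambda=e_1$ give the trivial representation and the natural one, of degree~$n$.

Every other $V_\lambda$ has a weight with $j\geq 2$ non-zero coordinates. Indeed, one can take $\lambda$ itself, or $\lambda-\alpha_1$ if $\lambda$ is a multiple of~$e_1$. The Weyl group contains all permutations and all even sign changes. Therefore
\[
\dim V_\lambda\geq\binom{r}{j}2^{j-1}\geq r(r-1)\geq\frac{(n-1)(n-3)}{4}\geq\frac{n^2}{5}.
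\]

Now let $\lambda$ be any dominant weight, and put $a_i=\langle\lambda,\alpha_i^\vee\rangle$. Every factor in Weyl's formula
\[
\dim V_\lambda=\prod_{\alpha>0}\Big(1+\frac{\langle\lambda,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}\Big)
\]
is at least~$1$. The root $\alpha_r$ contributes $1+a_r$. For $i<r$, the roots $e_i-e_{i+h}$ with $1\leq h\leq r-i$ together contribute at least
\[
\prod_{h=1}^{r-i}\Big(1+\frac{a_i}{h}\Big)=\binom{a_i+r-i}{a_i}\geq 1+a_i(r-i).
\]
The numbers~$a_i$ determine~$\lambda$, so
\[
\sum_\lambda(\dim V_\lambda)^{-2}\leq\zeta(2)\prod_{h=1}^{r-1}\Big(1+\frac{\zeta(2)}{h^2}\Big)\leq\zeta(2)\,e^{\zeta(2)^2}<25.
\]
It follows that $r_k(\SO(n))\leq 25k^2$ for every~$k$.
\end{proof}

\section{Path series and representation zeta functions}\label{s:paths}
We first record two formulae for $\caZ_{\Gamma,c}(s)$. They are the analogues for directed graphs of the determinant formula in~\cite[Theorem~B]{mar} and of the splitting formula at a vertex in~\cite[\S6]{mar}. We then factorise the path series of an ample graph into zeta functions of the groups from Section~\ref{s:fam}.

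\subsection{Determinant and splitting formulae}

\begin{defn}\label{defn:bass}
Let $\Gamma$ be a weighted graph. Its \emph{Bass operator} is the matrix $\caE(s)$, indexed by the vertices of~$\Gamma$, with entries
\[
\caE(s)(u,v):=\sum_{a\colon u\to v}\omega(a)^{-s}.
\]
For a vertex~$c$, let $\caE_c(s)$ be the matrix obtained by deleting the row and the column of~$c$. The \emph{first-return series} at~$c$ is $D_{\Gamma,c}(s):=\sum_nd_n(\Gamma,c)\,n^{-s}$.
\end{defn}

The name of the operator follows~\cite{mar}. There it is indexed by edges, because backtracking affects the weights. In our situation vertices suffice. The determinant of the empty matrix is~$1$.

\begin{lem}\label{lem:det}
If $\Real(s)$ is large enough, then
\begin{equation}\label{eq:det}
\caZ_{\Gamma,c}(s)=\frac{1}{1-D_{\Gamma,c}(s)}=\frac{\det(I-\caE_c(s))}{\det(I-\caE(s))}.
\end{equation}
In particular, if the entries of $\caE(s)$ extend meromorphically to~$\C$, then so does $\caZ_{\Gamma,c}(s)$.
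\end{lem}

\begin{proof}
By Convention~\ref{conv:intro}, the entries of $\caE(s)$ converge absolutely in a half-plane and tend to~$0$ as $\Real(s)\to\infty$. The $(c,c)$-entry of $\caE(s)^j$ is the sum of $\omega(\frp)^{-s}$ over the paths of length~$j$ from~$c$ to~$c$. So, for large $\Real(s)$, the series $\caZ_{\Gamma,c}(s)$ converges absolutely to the $(c,c)$-entry of $(I-\caE(s))^{-1}$. By Cramer's rule, this entry is the last term of~\eqref{eq:det}. The middle term arises because every path from~$c$ to~$c$ is a product of first-return paths in a unique way.
\end{proof}

\begin{lem}\label{lem:split}
Suppose that $\Gamma$ is the union of two subgraphs $\Gamma_1$ and~$\Gamma_2$ that share only the vertex~$c$ and no arcs. Then $D_{\Gamma,c}=D_{\Gamma_1,c}+D_{\Gamma_2,c}$, and
\[
\caZ_{\Gamma,c}(s)^{-1}=\caZ_{\Gamma_1,c}(s)^{-1}+\caZ_{\Gamma_2,c}(s)^{-1}-1.
\]
\end{lem}

\begin{proof}
Every first-return path at~$c$ lies in exactly one of the two subgraphs. Now apply Lemma~\ref{lem:det}.
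\end{proof}

\subsection{Factorising a path series}
The next proposition is the core of the construction. We remove the lightest first-return path, of weight~$n$ say, by dividing the path series by~$\zeta_{S_n}$. The larger representations of~$S_n$ are then paid for with heavier first-return paths, and ampleness ensures that these never run out. With $(1-n^{-s})^{-1}$ in place of~$\zeta_{S_n}$, this would be Lazard's elimination process for free monoids (cf.~\cite{reut}).

\begin{prop}\label{prop:elim}
Assume Setting~\emph{[S]}, and let $(\Gamma,c)$ be ample. Then there is an infinite sequence $100\leq n_1\leq n_2\leq\cdots$, in which each integer~$n$ occurs at most $n^{12}$ times, such that
\[
\caZ_{\Gamma,c}=\prod_{j=1}^\infty\zeta_{S_{n_j}}
\]
as formal Dirichlet series.
\end{prop}

\begin{proof}
Write $F=\caZ_{\Gamma,c}$ and $D=D_{\Gamma,c}$, so that $F=(1-D)^{-1}$. By~\eqref{eq:ample}, we have $D(12)\leq 2\sum_{n\geq 100}n^{-2}<1/2$. Hence $F(12)\leq 2$, and
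\begin{equation}\label{eq:Fbound}
\sum_{2\leq k\leq x}F[k]\leq x^{12}\big(F(12)-1\big)\leq x^{12},\qquad\forall\,x\geq 1.
\end{equation}

Put $n_0=100$ and $D_0=D$. We construct integers $n_j\geq n_{j-1}$ and series $D_j$, for $j\geq 1$, with the following three properties. Here $P_j:=\prod_{i=1}^j\zeta_{S_{n_i}}$.
\begin{itemize}
\item[(a)] $F=P_j\cdot(1-D_j)^{-1}$;
\item[(b)] $D_j\geq 0$, and $D_j[k]=0$ for $k<n_j$;
\item[(c)] $D_j[k]\geq D[k]-\sum_{i=1}^jR_{n_i}[k]>0$ for $k>n_j$.
\end{itemize}
They hold for $j=0$. Let $j\geq 1$, and assume that they hold for $j-1$. By~(c) we have $D_{j-1}\neq 0$. Let $n_j$ be the least~$k$ with $D_{j-1}[k]>0$. Then $n_j\geq n_{j-1}$ by~(b). Define $D_j$ by $1-D_j=(1-D_{j-1})\,\zeta_{S_{n_j}}$, so that (a) holds for~$j$. Explicitly,
\begin{equation}\label{eq:Dj}
D_j=D_{j-1}-n_j^{-s}-R_{n_j}+D_{j-1}\cdot\big(n_j^{-s}+R_{n_j}\big).
\end{equation}

We first bound the number of factors used so far. By~(a) and~(b) for $j-1$,
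\[
F\geq P_{j-1}(1+D_{j-1})\geq P_{j-1}+D_{j-1}\geq 1+\sum_{i=1}^jn_i^{-s}.
\]
Together with~\eqref{eq:Fbound}, this yields
\begin{equation}\label{eq:count}
|\{1\leq i\leq j\,:\,n_i\leq x\}|\leq x^{12},\qquad\forall\,x\geq 1.
\end{equation}

Next, let $k\geq 100$. By Setting~[S], $R_{n_i}[k]$ vanishes unless $n_i\leq\sqrt{5k}$. So $\sum_{i=1}^jR_{n_i}[k]=0$ if $k<2000$. If $k\geq 2000$, then $k^2>5^8$, and \eqref{eq:count} gives
\[
\sum_{i=1}^jR_{n_i}[k]\leq(5k)^6\cdot 25k^2=5^8k^8<k^{10}.
\]
In both cases the sum is smaller than $D[k]$. This is the second inequality in~(c).

The last term of~\eqref{eq:Dj} has non-negative coefficients. Hence $D_j[k]\geq D_{j-1}[k]-R_{n_j}[k]$ for $k>n_j$, and the first inequality in~(c) follows from the inductive hypothesis. The last two terms of~\eqref{eq:Dj} involve only integers larger than~$n_j$. So $D_j[k]=0$ for $k<n_j$, and $D_j[n_j]=D_{j-1}[n_j]-1\geq 0$. Together with~(c), this proves~(b) and completes the induction.

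By~\eqref{eq:count}, each integer~$n$ occurs at most $n^{12}$ times in the sequence, so $n_j\to\infty$. By~(a) and~(b), we have $F[k]=P_j[k]$ for all $k<n_j$. The claim follows.
\end{proof}

\subsection{Realisation by compact groups}\label{sus:proofA}

\begin{proof}[Proof of Theorem~A]
By Propositions~\ref{prop:alt} and~\ref{prop:so}, we may apply Proposition~\ref{prop:elim} to $S_n=\Alt(n+1)$ and to $S_n=\SO(n)$. Let $m_n$ and $m'_n$ be the multiplicities of~$n$ in the two resulting sequences. The sequences are infinite, and so are $G$ and~$G'$. By Fact~\ref{fact:prod}, we have $\zeta_G=\zeta_{G'}=\caZ_{\Gamma,c}$ as formal series. Both groups have polynomial representation growth by~\eqref{eq:Fbound}, and the determinant formula is Lemma~\ref{lem:det}.

It remains to show that $G$ is finitely generated. We have $m_n\leq n^{12}$, while $|\Alt(n+1)|^2/|\mathrm{Aut}(\Alt(n+1))|=(n+1)!/4$. By Fact~\ref{fact:gen}(i), there is $n_*$ such that $\Alt(n+1)^{m_n}$ is generated by two elements for every $n\geq n_*$. These groups have no composition factors in common for different~$n$. Hence a closed subgroup of their product that maps onto each of them is the whole product. So $\prod_{n\geq n_*}\Alt(n+1)^{m_n}$ is generated by two elements, and it has finite index in~$G$.
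\end{proof}

\section{The behaviour at $s=-2$}\label{s:minus2}
We now choose the graph. A bouquet of loops gives Theorem~B. Attaching a finite graph to it shifts the reciprocal of the value at~$-2$ by an arbitrary rational number, which gives Corollary~C.

\subsection{A bouquet of loops}\label{sus:bouquet}
Let $\Gamma_0$ be the graph with one vertex~$c$ and exactly $n^{10}$ loops of weight~$n$ for every $n\geq 100$. Put $\kappa:=\sum_{n=1}^{99}n^{12}$.

\begin{proof}[Proof of Theorem~B]
The first-return paths of~$\Gamma_0$ are its loops, so $(\Gamma_0,c)$ is ample. The Bass operator has the single entry
\[
\caE(s)=\sum_{n\geq 100}n^{10-s}=\zeta(s-10)-\sum_{n=1}^{99}n^{10-s}.
\]
Theorem~A provides groups $G$ and~$G'$ with $\zeta_G(s)=\zeta_{G'}(s)=(1-\caE(s))^{-1}$. The group~$G'$ is connected, being a product of connected groups. The function $\caE(s)$ is meromorphic on~$\C$ and its only pole is at $s=11$. So this point is the only zero of $\zeta_G(s)$. Finally, $\zeta(-12)=0$, and therefore
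\begin{equation}\label{eq:bouquet}
\caZ_{\Gamma_0,c}(-2)^{-1}=1-\caE(-2)=1+\kappa.\qedhere
\end{equation}
\end{proof}

\begin{ex}
For the graph~$\Gamma_0$, the last two terms of~\eqref{eq:Dj} involve only integers $k\geq 2000$. Hence $m_n=m'_n=n^{10}$ for $100\leq n<2000$, and the two counterexamples begin as follows:
\[
\begin{split}
G&=\Alt(101)^{100^{10}}\times\Alt(102)^{101^{10}}\times\cdots,\\
G'&=\SO(100)^{100^{10}}\times\SO(101)^{101^{10}}\times\cdots.
\end{split}
\]
\end{ex}

\begin{rem}
The conjecture also fails for every open subgroup~$U$ of the profinite group~$G$. Indeed, one can write $G=Q\times G_1$ and $U=H\times G_1$, where $Q$ is a finite subproduct and $H\leq Q$. Then $\zeta_U=\zeta_H\zeta_G/\zeta_Q$, so
\[
\zeta_U(-2)=\frac{\zeta_G(-2)}{|G:U|}.
\]
Thus the value at~$-2$ scales with the index in the same way as the order of a finite group.
\end{rem}

\subsection{Prescribing the value}\label{sus:values}

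\begin{lem}\label{lem:finite}
For every $y\in\Q$ there is a finite weighted graph~$\Gamma_1$ with a vertex~$c$ such that
\begin{itemize}
\item[(i)] $d_n(\Gamma_1,c)=0$ for $n<100$, and $d_n(\Gamma_1,c)\leq n^{10}$ for every~$n$;
\item[(ii)] $\caZ_{\Gamma_1,c}(s)^{-1}$ is holomorphic at $s=-2$, with value $1-y$.
\end{itemize}
\end{lem}

\begin{proof}
Choose an integer $b\geq 2$ that is congruent to~$1$ modulo the denominator of~$y$. Put $h=b^2-1$, so that $hy\in\Z$. Let $k\in\{1,\ldots,h\}$ satisfy $k\equiv -hy\pmod h$. For every positive integer $M\equiv 1\pmod h$, the number
\[
Y:=y+\frac{kM^2b^2}{h}
\]
is an integer, and it tends to infinity with~$M$. Fix such an $M\geq\max\{100,h\}$ so large that $Y\geq 101^4$, and put $L:=\lfloor Y^{1/4}\rfloor-1\geq 100$. Then
\[
L^2(L+1)^2\leq Y<(L+2)^4.
\]
Since $L^2$ and $(L+1)^2$ are coprime, we can write $Y=\alpha L^2+\beta(L+1)^2$ with integers $\alpha,\beta\geq 0$. Note that $\alpha,\beta\leq(L+2)^4/L^2\leq L^3$.

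Let $\Gamma_1$ have two vertices $c$ and~$u$, and the following arcs:
\begin{itemize}
\item $\alpha$ loops of weight~$L$ and $\beta$ loops of weight $L+1$ at~$c$;
\item $k$ arcs of weight~$M$ from~$c$ to~$u$;
\item one loop at~$u$ and one arc from~$u$ to~$c$, both of weight~$b$.
\end{itemize}
The first-return paths at~$c$ are the loops at~$c$, together with $k\leq M$ paths of weight $Mb^j$ for each $j\geq 1$. All of them have weight at least~$100$, and $d_n(\Gamma_1,c)\leq n^3+n$. This proves~(i). The Bass operator is
\[
\caE(s)=\begin{bmatrix}\alpha L^{-s}+\beta(L+1)^{-s}&kM^{-s}\\ b^{-s}&b^{-s}\end{bmatrix}.
\]
By Lemma~\ref{lem:det},
\[
\caZ_{\Gamma_1,c}(s)^{-1}=1-\alpha L^{-s}-\beta(L+1)^{-s}-\frac{k(Mb)^{-s}}{1-b^{-s}}.
\]
At $s=-2$, the right-hand side equals $1-Y+kM^2b^2/h=1-y$.
\end{proof}

\begin{proof}[Proof of Corollary~C]
Put $x=1/\xi$, with $x=0$ if $\xi=\infty$. Let $\Gamma_1$ be given by Lemma~\ref{lem:finite} for $y=1+\kappa-x$, and let $\Gamma$ be obtained by gluing $\Gamma_0$ and~$\Gamma_1$ at~$c$. By Lemma~\ref{lem:split} and Lemma~\ref{lem:finite}(i), the pair $(\Gamma,c)$ is ample. By Lemma~\ref{lem:det}, $\caZ_{\Gamma,c}(s)$ is meromorphic on~$\C$. Lemma~\ref{lem:split} and~\eqref{eq:bouquet} give
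\[
\caZ_{\Gamma,c}(-2)^{-1}=(1+\kappa)+(1-y)-1=x.
\]
So the groups $G$ and~$G'$ of Theorem~A prove (i) and~(ii).

For~(iii), use Fact~\ref{fact:gen}(ii) to find a finitely generated residually finite group $\Delta\leq G$ with profinite completion~$G$. It suffices to show that every homomorphism $\pi\colon\Delta\to\mathrm{GL}_k(\C)$ factors through a finite quotient of~$G$, since then $\zeta_\Delta=\zeta_G$. By Fact~\ref{fact:gen}(iii), there are a prime~$p$ and a subgroup $\Delta_1\leq\Delta$ of finite index such that $\pi(\Delta_1)$ is residually a finite $p$-group. After shrinking~$\Delta_1$, we may assume that $\Delta_1=\Delta\cap G_1$, where $G_1$ is the product of all but finitely many of the simple factors of~$G$. The profinite completion of~$\Delta_1$ is~$G_1$, which has no non-trivial finite $p$-group as a continuous quotient. Hence $\pi(\Delta_1)=1$, and $\pi$ factors through $\Delta/\Delta_1\simeq G/G_1$.
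\end{proof}

\section{Two classes of groups satisfying the conjecture}\label{s:pos}
In this section we prove Theorems~D and~E. For Lie groups, the zero at~$-2$ comes from the gamma factor in Hurwitz's formula. For virtually pro-$p$ groups, it comes from the fact that the orders of the finite quotients tend to~$0$ in~$\Z_p$.

\subsection{Compact Lie groups}\label{sus:lie}
We begin with a statement on lattices. Its proof follows the idea of~\cite{au}.

\begin{lem}\label{lem:lattice}
Let $\Lambda\leq\Z^N$ be a subgroup of rank $r\geq 1$, and let $v\in\Z^N$. The series
\[
\Xi(s):=\sum_{\substack{n\in v+\Lambda\\ n_1\cdots n_N\neq 0}}|n_1\cdots n_N|^{-s}
\]
converges absolutely for $\Real(s)>1$ and extends meromorphically to~$\C$. It vanishes to order at least~$r$ at every negative even integer.
\end{lem}

\begin{proof}
Convergence follows by comparison with $(2\zeta(\Real(s)))^N$. For $\Real(s)>1$ and $y\in\R$, put $C(s,y):=\sum_{n\neq 0}|n|^{-s}e^{2\pi iny}$. Let $A\leq(\R/\Z)^N$ be the annihilator of~$\Lambda$. It is a closed subgroup of dimension $d=N-r$, and we give it its Haar probability measure. The integral of $e^{2\pi i\,n\cdot x}$ over~$A$ is $1$ if $n\in\Lambda$, and $0$ otherwise. Hence
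\begin{equation}\label{eq:integral}
\Xi(s)=\int_Ae^{-2\pi i\,v\cdot x}\prod_{l=1}^NC(s,x_l)\,dx,\qquad\Real(s)>1.
\end{equation}

Let $\zeta(s,a)$ be the Hurwitz zeta function, and put
\[
\gamma(s):=\frac{(2\pi)^s}{2\,\Gamma(s)\cos(\pi s/2)},\qquad B(s,y):=\zeta(1-s,1+y)+\zeta(1-s,1-y).
\]
In this formula $\Gamma(s)$ is Euler's gamma function. So $\gamma(s)$ is meromorphic, with a simple zero at every negative even integer. The function $sB(s,y)$ is holomorphic for $s\in\C$ and $|\Real(y)|<1$.

Let $\Real(s)>1$, with $s$ not an odd integer. For $0<y<1$, Hurwitz's formula~\cite[Theorem~12.6]{apo} gives $C(s,y)=\gamma(s)\big(\zeta(1-s,y)+\zeta(1-s,1-y)\big)$. Since $\zeta(1-s,y)=y^{s-1}+\zeta(1-s,1+y)$, we obtain
\begin{equation}\label{eq:local}
C(s,y)=\gamma(s)\big(|y|^{s-1}+B(s,y)\big).
\end{equation}
Both sides are even and continuous in~$y$, so \eqref{eq:local} holds for $-1<y<1$.

Cover $A$ by finitely many charts, each parametrised by an affine map $z\mapsto(y_1(z),\ldots,y_N(z))\in(-1,1)^N$ on an open subset of~$\R^d$. In each chart, the Haar measure is a constant multiple of~$dz$. Insert a smooth partition of unity and~\eqref{eq:local} into~\eqref{eq:integral}, and expand the product. This writes $\Xi(s)$ as $\gamma(s)^N$ times a finite sum of integrals
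\begin{equation}\label{eq:piece}
\int_{\R^d}|P(z)|^{s-1}\phi(s,z)\,dz.
\end{equation}
Here $P$ is the product of some of the functions~$y_l$. The function $\phi(s,\cdot)$ is smooth and has support in a fixed compact set, and $s^N\phi(s,\cdot)$ is an entire family of test functions.

If $P$ is the zero polynomial, then \eqref{eq:piece} vanishes. Otherwise, Fact~\ref{fact:atiyah} shows that \eqref{eq:piece} extends meromorphically to~$\C$, with poles of order at most~$d$ away from $s=0$. (For $d=0$ there is no integration, and this is clear.) At a negative even integer, $\gamma(s)^N$ vanishes to order~$N$. Hence $\Xi(s)$ vanishes there to order at least $N-d=r$.
\end{proof}

Now let $G$ be as in Theorem~D, and put $K=G^0\neq 1$. Then $K$ is semisimple. Otherwise $K$ would have infinitely many characters of degree~$1$, and $G$ would have infinitely many irreducible representations of degree at most $|G:K|$.

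Fix a maximal torus of~$K$. Let $X$ be its character lattice, $\Phi^+$ a system of positive roots, and $X^+$ the set of dominant elements of~$X$. Denote by $Q$ the root lattice, by $W$ the Weyl group, and by $\rho$ half the sum of the positive roots. The centre~$Z$ of~$K$ is finite, and an element of~$X$ is trivial on~$Z$ exactly when it lies in~$Q$. For $\lambda\in X^+$, let $(\pi_\lambda,V_\lambda)$ be the irreducible representation of~$K$ with highest weight~$\lambda$.

Choose a pinning of~$K$ that extends the torus and~$\Phi^+$, and let $\Omega$ be its stabiliser in~$G$ for the action by conjugation. The group $K/Z$ acts simply transitively on the pinnings~\cite[Chapter~IX, \S4, no.~10]{bou}. Hence $G=K\Omega$ and $K\cap\Omega=Z$. In particular, $\Omega$ is finite. It acts on~$X$ and permutes the simple roots. For $H\leq\Omega$ and a character~$\theta$ of~$Z$, define
\[
\Xi_{H,\theta}(s):=\sum_\lambda(\dim V_\lambda)^{-s},
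\]
where $\lambda$ runs over the $H$-fixed elements of~$X^+$ with $\lambda|_Z=\theta$.

\begin{lem}\label{lem:clifford}
The series $\zeta_G(s)$ is a finite linear combination of the series $\Xi_{H,\theta}(s)$, with coefficients that are entire functions of~$s$.
\end{lem}

\begin{proof}
Let $\lambda\in X^+$, with stabiliser $\Omega_\lambda$ in~$\Omega$. The stabiliser in~$G$ of the class of~$\pi_\lambda$ is $K\Omega_\lambda$. For every $g\in\Omega_\lambda$ there is a unique operator $A_g$ on~$V_\lambda$ that fixes the highest weight vectors and satisfies $A_g\pi_\lambda(k)A_g^{-1}=\pi_\lambda(gkg^{-1})$ for all $k\in K$. By uniqueness, $g\mapsto A_g$ is a homomorphism and is trivial on~$Z$. So $\tilde\pi_\lambda(k,g):=\pi_\lambda(k)A_g$ extends $\pi_\lambda$ to $K\rtimes\Omega_\lambda$. The irreducible representations of $K\rtimes\Omega_\lambda$ lying over~$\pi_\lambda$ are therefore the products $\tilde\pi_\lambda\otimes\psi$ with $\psi\in\Irr(\Omega_\lambda)$, and these are pairwise inequivalent.

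The multiplication map $K\rtimes\Omega_\lambda\to K\Omega_\lambda$ has kernel $\{(z^{-1},z)\mid z\in Z\}$. Thus $\tilde\pi_\lambda\otimes\psi$ descends to $K\Omega_\lambda$ if and only if $Z$ acts in~$\psi$ through the scalar character $\lambda|_Z$. By Clifford theory, inducing these representations to~$G$ gives each irreducible representation of~$G$ over~$\pi_\lambda$ exactly once. Each of the latter lies over precisely the $|\Omega:\Omega_\lambda|$ conjugates of~$\pi_\lambda$. Hence
\[
\zeta_G(s)=\sum_{\lambda\in X^+}\Big(|\Omega:\Omega_\lambda|^{-s-1}\sum_\psi\psi(1)^{-s}\Big)(\dim V_\lambda)^{-s},
\]
where $\psi$ runs over the irreducible representations of~$\Omega_\lambda$ in which $Z$ acts through~$\lambda|_Z$.

The expression in large brackets is an entire function that depends only on the pair $(\Omega_\lambda,\lambda|_Z)$, and there are finitely many such pairs. By M\"obius inversion on the lattice of subgroups of~$\Omega$, the indicator function of a condition $\Omega_\lambda=H_0$ is an integer combination of the indicator functions of conditions $\Omega_\lambda\geq H$. The claim follows.
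\end{proof}

\begin{proof}[Proof of Theorem~D]
By Lemma~\ref{lem:clifford}, it suffices to prove the assertions for each non-zero series $\Xi_{H,\theta}(s)$. Let $r\geq 1$ be the number of orbits of~$H$ on the simple roots. It is at least the number of orbits of $\Omega/Z\simeq G/G^0$, and it equals the rank of the lattice $Q^H$ of $H$-fixed elements of~$Q$. The set
\[
M:=\{\lambda+\rho\mid\lambda\in X\text{ is $H$-fixed and }\lambda|_Z=\theta\}
\]
is a coset of~$Q^H$. It consists of $H$-fixed integral weights, since $H$ fixes~$\rho$. Moreover, $\lambda$ is dominant if and only if $\lambda+\rho$ is strictly dominant.

Let $W^H$ be the group of elements of~$W$ that commute with~$H$. If $w\in W^H$ and $\mu\in M$, then $w\mu-\mu$ lies in~$Q$ and is fixed by~$H$. So $W^H$ preserves~$M$. A regular element $\mu\in M$ can be written uniquely as $w\mu_0$, with $w\in W$ and $\mu_0$ strictly dominant. For $h\in H$ we also have $\mu=(hwh^{-1})(h\mu_0)$, and $h\mu_0$ is strictly dominant. By uniqueness, $w\in W^H$, and hence $\mu_0\in M$. Thus $W^H$ acts freely on the regular elements of~$M$, and every orbit contains exactly one strictly dominant element.

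The function $\mu\mapsto\prod_{\alpha\in\Phi^+}|\langle\mu,\alpha^\vee\rangle|$ is $W$-invariant. Let $\delta$ be its value at~$\rho$. Weyl's dimension formula gives
\[
\Xi_{H,\theta}(s)=\frac{\delta^s}{|W^H|}\sum_{\mu\in M\text{ regular}}\ \prod_{\alpha\in\Phi^+}|\langle\mu,\alpha^\vee\rangle|^{-s}.
\]
The injective map $\mu\mapsto(\langle\mu,\alpha^\vee\rangle)_{\alpha\in\Phi^+}$ sends $M$ onto a coset of a subgroup of rank~$r$ in~$\Z^{\Phi^+}$. The regular elements are those whose image has no zero coordinate. Now Lemma~\ref{lem:lattice} completes the proof.
\end{proof}

\subsection{Virtually pro-$p$ groups}\label{sus:prop}

\begin{proof}[Proof of Theorem~E]
Let $P$ be an open normal pro-$p$ subgroup of~$G$. Let $\chi\in\Irr(G)$ lie over $\theta\in\Irr(P)$. Then $\theta(1)$ is a power of~$p$, and $\chi(1)/\theta(1)$ is an integer not exceeding $|G:P|$. Hence, if $U$ is the set of positive integers $u\leq|G:P|$ prime to~$p$, we have
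\[
\zeta_G(s)=\sum_{u\in U}u^{-s}f_u(p^{-s}),\qquad\text{where}\quad f_u(t):=\sum_{k\geq 0}r_{up^k}(G)\,t^k\in\Z[[t]].
\]
Each $f_u$ converges near~$0$, by polynomial representation growth.

We first show that each $f_u$ is rational. Put $\tau=2\pi i/\log p$. For $0\leq j<|U|$ and large $\Real(s)$,
\[
\zeta_G(s+j\tau)=\sum_{u\in U}(u^{-\tau})^j\cdot u^{-s}f_u(p^{-s}).
\]
The numbers $u^{-\tau}$ are pairwise distinct, because the ratio of two distinct elements of~$U$ is never an integral power of~$p$. Inverting a Vandermonde matrix, we express $u^{-s}f_u(p^{-s})$ as a linear combination of the functions $\zeta_G(s+j\tau)$. So $f_u(p^{-s})$ extends meromorphically to $\Real(s)>-\varepsilon$. The extension has period~$\tau$ by the identity theorem. Therefore $f_u(t)$ extends meromorphically to the disc $|t|<p^\varepsilon$.

By Fact~\ref{fact:borel}, we have $f_u=A_u/B_u$ with $A_u,B_u\in\Z[t]$ and $B_u(0)=1$. In particular, $\zeta_G(s)$ is meromorphic on~$\C$.

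The rest of the argument is that of~\cite{gjk}. Since $B_u(p^2)\equiv 1\pmod p$, the function $\zeta_G(s)$ is holomorphic at~$-2$ and has a rational value there. The identity $B_uf_u=A_u$ in $\Z[[t]]$ can be evaluated at $t=p^2$ in~$\Z_p$. It gives
\[
\zeta_G(-2)=\sum_{u\in U}u^2\,\frac{A_u(p^2)}{B_u(p^2)}=\sum_{\chi\in\Irr(G)}\chi(1)^2,
\]
where the last series converges in~$\Z_p$.

Fix $j\geq 1$. Only finitely many $\chi\in\Irr(G)$ have degree not divisible by~$p^j$. Since $P$ is infinite, there is an open normal subgroup $N$ of~$G$ that lies in all their kernels and has index divisible by~$p^{2j}$. Then
\[
\zeta_G(-2)\equiv\sum_{\chi\in\Irr(G/N)}\chi(1)^2=|G:N|\equiv 0\pmod{p^{2j}\Z_p}.
\]
As $j$ is arbitrary, we conclude that $\zeta_G(-2)=0$.
\end{proof}

\begin{rem}
The last step explains why this proof does not reach the profinite groups of Theorem~A. Such a group has irreducible characters of every degree $n\geq 100$. So the series $\sum_\chi\chi(1)^2$ converges in no~$\Z_p$, even though the orders of the finite quotients tend to~$0$ in every~$\Z_p$.
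\end{rem}

\end{document}
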